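\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\statement}[2]{\begin{flushleft}\begin{tabular}{|p{0.95\textwidth}|}\hline
~~~{\bf #1}\\ #2\\ \hline\end{tabular}\end{flushleft}}

\title{Three Standard Model Families from a Single Bulk Fermion on $S^1/Z_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one five-dimensional fermion in the third-rank antisymmetric tensor of $SU(15)$ yields three
families of quarks and leptons under boundary conditions that break the gauge group directly to
$SU(3)_C\times SU(2)_L\times SU(2)^2\times U(1)^6$. We prove that this is the only solution with an antisymmetric tensor and
direct breaking of $SU(N)$, $N\le15$. With gauge group $U(11)$, the zero modes can be exactly the 48 Weyl fermions of three
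families. Among antisymmetric tensors of all ranks and all $N$, this is the only direct breaking with three families and no further
charged zero mode.
\end{abstract}

\section{Introduction}

The standard model (SM) contains three copies of one set of quarks and leptons, and it gives no reason for the repetition.
Family unification tries to supply a reason by embedding the three copies in the representations of a large gauge group \cite{Georgi}.
A single large representation usually brings mirror fermions with it, but boundary conditions (BCs) on an orbifold can remove
them \cite{BBK}.

Kawamura, Kinami and Oda studied a minimal version of this idea: one fermion in the rank-$k$ antisymmetric tensor
$[N,k]$ of $SU(N)$ on $M^4\times(S^1/Z_2)$ \cite{KKO,K08}. They obtained three $SU(5)$ families in many ways. For the direct breaking to
$SU(3)_C\times SU(2)_L\times SU(r)\times SU(s)$ times $U(1)$ factors, they found no model with the flavor numbers
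\begin{equation}
n_{\bar d}=n_l=n_{\bar u}=n_{\bar e}=n_q=n_{\bar\nu}=3 . \label{goal}
\end{equation}
The analogous $SO(2N)$ models need additional multiplets \cite{KM}. Three SM families were later obtained in six dimensions, from a
pair of Weyl fermions with independent intrinsic parities \cite{GKM6}; see Refs.~\cite{GK,MN} for other six-dimensional constructions.
Three families also fit into $[19,2]$ through $SO(10)\subset SU(16)$ \cite{Fonseca,Yamatsu}, an embedding that BCs given by parity
matrices cannot single out. To our knowledge, the five-dimensional problem has remained unsolved.

\statement{Three questions}{
1. Can a single bulk fermion in $[N,k]$ of $SU(N)$ satisfy (\ref{goal}) after a direct breaking on $S^1/Z_2$?\newline
2. Can the three families appear without any other charged zero mode?\newline
3. Which assumptions of the earlier search must be given up, and how unique are the solutions?}

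We answer the first question affirmatively with $[15,3]$. The answer to the second is no for every $SU(N)$ and yes for $U(11)$.
Both models use parity matrices that do not commute and a hypercharge that differs from the Georgi--Glashow one. We prove, for all
$N$ and $k$, that each of these two changes is necessary, and we prove the uniqueness statements of the abstract.

Several ingredients come from earlier work. Non-commuting parity matrices describe vacua with non-trivial Wilson line
phases \cite{Hosotani,HHHK,HHK}, and net flavor numbers do not depend on phases that preserve the SM group \cite{GKMW}.
Our hypercharge is of the left-right symmetric kind \cite{PS}, and an orbifold breaking of $SU(8)$ to the Pati--Salam group appears
in Ref.~\cite{Cacc}. General hypercharge embeddings were explored in four dimensions in Ref.~\cite{Fonseca}. Non-diagonal BCs on
$T^2/Z_4$ were recently used to obtain one family without exotics from two bulk multiplets \cite{KKY}.

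Section 2 sets up the counting of zero modes. Section 3 constructs the models. Section 4 contains the no-go and uniqueness
proofs, and Section 5 discusses what remains open. One lemma is proved in the Appendix.

\section{Preparations}

\subsection{Boundary conditions and zero modes}

The gauge group is $SU(N)$ or $U(N)$, acting on $V=\mathbb C^N$. The reflections at $y=0$ and $y=\pi R$ are represented by unitary
matrices $P_0$ and $P_1$ with $P_0^2=P_1^2=1$. We use the gauge $\langle A_y\rangle=0$, in which the unbroken group is the commutant of
$P_0$ and $P_1$ \cite{HHHK}.

The matrix $P_0$ exchanges the eigenspaces of $U=P_1P_0$ with eigenvalues $e^{\pm i\theta}$. Hence \cite{HHK}
\begin{equation}
V=V_{++}\oplus V_{+-}\oplus V_{-+}\oplus V_{--}\oplus X_1\oplus\dots\oplus X_m . \label{normal}
\end{equation}
The signs are the eigenvalues of $(P_0,P_1)$. Each $X_i$ is two-dimensional, with
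\begin{equation}
P_0|_{X_i}=\tau_3,\qquad P_1|_{X_i}=\tau_3\cos\theta_i+\tau_1\sin\theta_i,\qquad 0<\theta_i<\pi ,
\end{equation}
where $\tau_1,\tau_3$ are Pauli matrices. The parities commute if and only if $m=0$. The commutant in $U(N)$ has one unitary factor for each
$V_{\pm\pm}$ and one for each set of blocks $X_i$ with a common angle.

The bulk fermion takes values in $[N,k]=\Lambda^kV$. Its left-handed part has the parities
\begin{equation}
\mathcal P_\alpha=(-1)^k\epsilon_\alpha\,\Lambda^kP_\alpha,\qquad \epsilon_\alpha=\pm1,\qquad \alpha=0,1,
\end{equation}
and its right-handed part has the opposite ones. Our $\epsilon_0,\epsilon_1$ are the $(-1)^k\eta_k,(-1)^k\eta'_k$ of Ref.~\cite{K08}.
The left-handed zero modes form the subspace $Z_L$ on which $\mathcal P_0=\mathcal P_1=1$, and the right-handed ones form the subspace $Z_R$
on which $\mathcal P_0=\mathcal P_1=-1$. In terms of left-handed fields, the spectrum is $Z=Z_L\oplus\overline{Z_R}$.

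For an unbroken transformation $g$ we have
\begin{equation}
I(g)\equiv\tr_{Z_L}g-\tr_{Z_R}g=\frac12\sum_\alpha\tr(\mathcal P_\alpha g)
=\frac12\sum_\alpha\epsilon_\alpha\,[t^k]\det(1-tP_\alpha g), \label{index}
\end{equation}
where $[t^k]$ extracts the coefficient of $t^k$. To see this, apply (\ref{normal}) to the pair $\mathcal P_0,\mathcal P_1$.
Their sum vanishes on the $(+-)$ and $(-+)$ subspaces. Both are traceless on each two-dimensional block, while $g$ acts only on the
multiplicity spaces of these blocks. For diagonal parities, this is the projector formula of Ref.~\cite{GKMW}.

\subsection{Flavor numbers}

Subscripts on representations of $G_{\rm SM}=SU(3)_C\times SU(2)_L\times U(1)_Y$ denote $6Y$. One family is
\[
\mathcal F=({\bf3},{\bf2})_1+(\bar{\bf3},{\bf1})_{-4}+(\bar{\bf3},{\bf1})_{2}+({\bf1},{\bf2})_{-3}+({\bf1},{\bf1})_{6}.
\]
Following the survival hypothesis \cite{Georgi,KKO}, we say that there are \emph{$n_f$ families} if
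\begin{equation}
Z\cong n_f\mathcal F\oplus\Xi\oplus\overline\Xi\oplus n_{\bar\nu}({\bf1},{\bf1})_0 \label{def}
\end{equation}
for some representation $\Xi$ without neutral singlets. The spectrum is \emph{exact} if $\Xi=0$.

Let $\chi_3,\chi_2$ be the characters of the triplet and the doublet. Let $x^z$ be the character of a singlet with $6Y=z$, where $z$ may
be any real number. Then (\ref{def}) implies
\begin{equation}
I-\bar I=n_f(\chi_2-x^3-x^{-3})(f-\bar f),\qquad f=\chi_3x+x^{-3}. \label{char}
\end{equation}
Ignoring hypercharge, define $n_Q=\sharp({\bf3},{\bf2})-\sharp(\bar{\bf3},{\bf2})$ and
$n_T=\sharp(\bar{\bf3},{\bf1})-\sharp({\bf3},{\bf1})$, where $\sharp$ is the multiplicity in $Z$. Three families require
\begin{equation}
n_Q=3,\qquad n_T=6,\qquad \sharp({\bf1},{\bf2})\ \text{odd}. \label{nec}
\end{equation}

Suppose that $V=C\oplus W\oplus E$, where $C$ is a color triplet, $W$ is a weak doublet and $E$ consists of singlets.
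Normalize $P_\alpha=1$ on $C$, and let $w_\alpha=\pm1$ be its value on $W$. Put
\begin{equation}
L^\alpha(t)={\det}_E(1-tP_\alpha),\qquad K^\alpha(t)=(1+t)L^\alpha(t),\qquad j=k-2 .
\end{equation}
A subscript $l$ on a polynomial denotes its coefficient of $t^l$. By (\ref{index}), the multiplicity of
$\Lambda^{l_1}C\otimes\Lambda^{l_2}W$ in $I$ is
\begin{equation}
\frac12(-1)^{l_1+l_2}\sum_\alpha\epsilon_\alpha w_\alpha^{l_2}L^\alpha_{k-l_1-l_2}. \label{mult}
\end{equation}
It follows that
\begin{equation}
2n_Q=\sum_\alpha\epsilon_\alpha w_\alpha K^\alpha_j,\qquad
2n_T=\sum_\alpha\epsilon_\alpha\,(K^\alpha_{j-1}+K^\alpha_{j+1}). \label{QT}
\end{equation}

All these polynomials have the form
\begin{equation}
K(t)=(1+t)^{(n+d)/2}(1-t)^{(n-d)/2},\qquad |d|\le n,\quad d\equiv n\pmod 2 , \label{kraw}
\end{equation}
so their coefficients are values of Krawtchouk polynomials. For $K^\alpha$ we have $n=N-4$ and $d_\alpha=1-\tr_EP_\alpha$.
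The identity $(1-t^2)K'=(d-nt)K$ gives the standard recurrence
\begin{equation}
(l+1)K_{l+1}+(n-l+1)K_{l-1}=dK_l . \label{rec}
\end{equation}

\subsection{Direct breaking}

We call the breaking \emph{direct} if $SU(3)_C$ and $SU(2)_L$ are simple factors of the unbroken group. The hypercharge may be any
unbroken generator that commutes with them. It is traceless for $SU(N)$. We choose the $X_i$ so that $Y$ is constant on each of them.

Models are identified if they differ by a change of basis, by $P_\alpha\to-P_\alpha$ at fixed $\mathcal P_\alpha$, by the exchange of the
fixed points, or by complex conjugation of $V$. We also identify $[N,k]$ with $[N,N-k]$ by charge conjugation of the fermion.
For $U(N)$, the last operation includes the shift $Y\to Y-\tr Y/(N-k)$.

If $n_f\ne0$, neither $SU(3)_C$ nor $SU(2)_L$ can be a factor that rotates blocks $X_i$. Otherwise its element $g$ would enter
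(\ref{index}) only through $g^2$. The function $I$ would then be unchanged when a diagonal $g$ is multiplied by $\diag(-1,-1,1)$ or by
$\diag(-1,-1)$, respectively, in conflict with (\ref{char}). We may therefore take $C=V_{++}$, and two cases remain:
\[
\text{type I: } W=V_{+-},\qquad\qquad \text{type II: } W=V_{--}.
\]

For type II, $w_0=w_1=-1$ and $L^1(t)=L^0(-t)$. Hence only one parity of $l_1+l_2$ contributes to (\ref{mult}), and
\[
(n_Q,n_T)=\epsilon_0(-L^0_{k-2},\,L^0_{k-2}+L^0_{k-4})\quad\text{or}\quad\epsilon_0(-L^0_{k-3},\,L^0_{k-3}+L^0_{k-1}).
\]
The following lemma, proved in the Appendix, shows that type II never gives three families.

\statement{Lemma 1}{No polynomial (\ref{kraw}) has $\{K_{i-1},K_{i+1}\}=\{3,-9\}$ or $\{-3,9\}$ for any $i$.}

For type I, write $W'=V_{-+}$ and $S=V_{--}$, with dimensions $r$ and $s$. Then $N=5+r+s+2m$, $(w_0,w_1)=(1,-1)$ and
\begin{equation}
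d_0=1+s+r,\qquad d_1=1+s-r . \label{dd}
\end{equation}
Components of $\Lambda^kV$ with a single index in some $X_i$ do not contribute to (\ref{index}), because $P_\alpha$ is traceless on $X_i$.
The other components are
\[
\Lambda^{l_1}C\otimes\Lambda^{l_2}W\otimes\Lambda^{l_3}W'\otimes\Lambda^{l_4}S\otimes\Lambda^2X_{i_1}\otimes\dots\otimes\Lambda^2X_{i_h},
\]
with $l_1+l_2+l_3+l_4+2h=k$. Since $P_\alpha=-1$ on $\Lambda^2X_i$, their parities are
\begin{equation}
\mathcal P_0=\epsilon_0(-1)^{l_1+l_2+h},\qquad \mathcal P_1=\epsilon_1(-1)^{l_1+l_3+h}. \label{par}
\end{equation}
Define $e\in\{0,1\}$ by $\epsilon_0\epsilon_1=-(-1)^e$. With congruences taken mod 2, put
\begin{equation}
A(j)=\sum_{l\equiv e}\binom rl\binom{s+1}{j-l},\qquad
B(j)=\sum_{l\not\equiv e}\binom rl\left[\binom{s+1}{j+1-l}+\binom{s+1}{j-1-l}\right].
\end{equation}
By (\ref{par}), the components with a given $h$ supply $\binom mhA(j-2h)$ colored weak doublets and $\binom mhB(j-2h)$ colored weak singlets.
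These are all $({\bf3},{\bf2})$ and $(\bar{\bf3},{\bf1})$ if $\epsilon_0(-1)^h=1$, and they are all the conjugates otherwise. Thus
\begin{equation}
n_Q=\epsilon_0\sum_h(-1)^h\binom mhA(j-2h),\qquad n_T=\epsilon_0\sum_h(-1)^h\binom mhB(j-2h). \label{AB}
\end{equation}
Three families need $r\ge1$, since $A$ or $B$ vanishes identically for $r=0$.

\section{Family unification with non-commuting parities}

\subsection{Zero modes of $[9+2m,3]$}

Take type I with $r=s=2$, $k=3$ and $(\epsilon_0,\epsilon_1)=(1,-1)$. Explicitly,
\begin{equation}
\begin{aligned}
P_0&=\diag(1,1,1,\ 1,1,\ -1,-1,\ -1,-1)\oplus\bigoplus_{i=1}^m\tau_3,\\
P_1&=\diag(1,1,1,\ -1,-1,\ 1,1,\ -1,-1)\oplus\bigoplus_{i=1}^m(\tau_3\cos\theta_i+\tau_1\sin\theta_i).
\end{aligned}\label{BC}
\end{equation}
We take the angles to be \emph{generic}, meaning that no sum $\sum\pm\theta_i$ over a non-empty set of indices is a multiple of $\pi$.
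The unbroken subgroup of $SU(N)$ is then
\[
SU(3)_C\times SU(2)_L\times SU(2)_R\times SU(2)_F\times U(1)^{3+m},
\]
where $SU(2)_R$ acts on $W'$ and $SU(2)_F$ on $S$.

On components with a single index in some $X_i$, the eigenvalues of $\mathcal P_1\mathcal P_0$ are not real, so there are no zero modes.
By (\ref{par}), the remaining components have zero modes precisely when $l_2+l_3$ is odd. These are left-handed when $l_1+l_2+h$ is even.
We choose the hypercharge
\begin{equation}
\begin{array}{c|ccccc}
 & C & W & W' & S & X_i\\ \hline
6Y & -\frac{1+b}2 & b & b+3,\ b-3 & \frac{3-b}2 & -\frac{b+z_i}2
\end{array}\label{Y}
\end{equation}
with real parameters $b,z_i$. Its trace is
\begin{equation}
\tr\,6Y=\frac32(1+b)-mb-\sum_iz_i . \label{trace}
\end{equation}

\begin{table}[ht]
\centering
\caption{All zero modes of $[9+2m,3]$, with their chirality and their contribution to $Z$}\label{T1}
\medskip
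\begin{tabular}{l|l||l|l}\hline
weak doublets & in $Z$ & weak singlets & in $Z$\\ \hline
$(C\otimes W\otimes S)_L$ & $2({\bf3},{\bf2})_1$ & $(C\otimes W'\otimes S)_R$ & $2(\bar{\bf3},{\bf1})_{-4}+2(\bar{\bf3},{\bf1})_2$\\
$(\Lambda^2C\otimes W)_R$ & $({\bf3},{\bf2})_1$ & $(\Lambda^2C\otimes W')_L$ & $(\bar{\bf3},{\bf1})_{-4}+(\bar{\bf3},{\bf1})_2$\\
$(W\otimes\Lambda^2S)_R$ & $({\bf1},{\bf2})_{-3}$ & $(W'\otimes\Lambda^2S)_L$ & $({\bf1},{\bf1})_6+({\bf1},{\bf1})_0$\\
$(W\otimes\Lambda^2W')_R$ & $({\bf1},{\bf2})_{-3b}$ & $(\Lambda^2W\otimes W')_L$ & $({\bf1},{\bf1})_{3b+3}+({\bf1},{\bf1})_{3b-3}$\\
$(W\otimes\Lambda^2X_i)_L$ & $({\bf1},{\bf2})_{-z_i}$ & $(W'\otimes\Lambda^2X_i)_R$ & $({\bf1},{\bf1})_{z_i+3}+({\bf1},{\bf1})_{z_i-3}$\\ \hline
\end{tabular}
\end{table}

Table~\ref{T1} lists the $44+4m$ zero modes. Let $\mathcal Q$ be the quark part of $\mathcal F$, and put
\[
\mathcal L(z)=({\bf1},{\bf2})_{-z}+({\bf1},{\bf1})_{z+3}+({\bf1},{\bf1})_{z-3}.
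\]
Then $\mathcal L(3)$ is a lepton family with its singlet neutrino, and $\mathcal L(-z)=\overline{\mathcal L(z)}$. The table says
\begin{equation}
Z=3\mathcal Q+\mathcal L(3)+\mathcal L(3b)+\sum_{i=1}^m\mathcal L(z_i). \label{Z}
\end{equation}
The nine diagonal directions provide three families of quarks, and each block $X_i$ adds only leptons.

\subsection{Family unification in $SU(15)$}

Take $m=3$, $b=3$ and $(z_1,z_2,z_3)=(3,3,-9)$, for example with the angles $(\pi/8,\pi/4,\pi/2)$. In the basis of (\ref{BC}),
\begin{equation}
Y=\diag\left(-\tfrac13,-\tfrac13,-\tfrac13,\ \tfrac12,\tfrac12,\ 1,0,\ 0,0,\ -\tfrac12,-\tfrac12,\ -\tfrac12,-\tfrac12,\ \tfrac12,\tfrac12\right).
\label{Y15}
\end{equation}
This matrix is traceless, and (\ref{Z}) becomes
\[
Z=3\mathcal F+3({\bf1},{\bf1})_0+\mathcal L(9)+\overline{\mathcal L(9)}.
\]

\statement{Answer to the first question}{One bulk fermion in $[15,3]={\bf455}$ of $SU(15)$, with the BCs (\ref{BC}) and the
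hypercharge (\ref{Y15}), satisfies (\ref{goal}). The unbroken group is $SU(3)_C\times SU(2)_L\times SU(2)^2\times U(1)^6$.
The remaining eight zero modes are colorless and vector-like under $G_{\rm SM}$.}

The construction extends to $N=19,23,\dots$. For odd $m>3$, take $b=9/(9-2m)$ and $(z_1,z_2,z_3)=(3,3,-3b)$, and choose the other
$z_i$ in opposite pairs.

\subsection{Family unification in $U(11)$}

Take $m=1$, $b=1$ and $z_1=3$. Every angle is generic, and $\theta_1=\pi/2$ gives the simple block $(\tau_3,\tau_1)$. The hypercharge is
\begin{equation}
Y=\diag\left(-\tfrac16,-\tfrac16,-\tfrac16,\ \tfrac16,\tfrac16,\ \tfrac23,-\tfrac13,\ \tfrac16,\tfrac16,\ -\tfrac13,-\tfrac13\right).
\label{Y11}
\end{equation}
Its trace is $-1/6$, so the gauge group must be $U(11)$. Now (\ref{Z}) becomes $Z=3\mathcal F+3({\bf1},{\bf1})_0$.

\statement{Answer to the second question}{One bulk fermion in $[11,3]={\bf165}$ of $U(11)$, with the BCs (\ref{BC}) and the
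hypercharge (\ref{Y11}), has exactly 48 zero modes. They are three SM families with three singlet neutrinos. No appeal to the survival
hypothesis is needed.}

\subsection{The Wilson line phases}

The angles $\theta_i$ are dynamical. In Refs.~\cite{KKO,GKM6,GKMW}, the chosen BCs are taken to describe the physical vacuum.
For our models this can be arranged at one loop with bulk scalars, which do not affect the fermion zero modes.

The equivalence class of (\ref{BC}) consists of all pairs with the same $\tr P_0$ and $\tr P_1$ \cite{HHK}. By (\ref{normal}), each pair is
a sum of one $(++)$ direction and $m+4$ blocks $(\tau_3,\,\tau_3\cos\phi_i+\tau_1\sin\phi_i)$. The effective potential is a function on the
torus of the $\phi_i$. It is invariant under the group $\mathcal W$ of permutations and sign changes. Our vacuum is
\[
\phi^*=(0,0,\pi,\pi,\theta_1,\dots,\theta_m).
\]

Choose a smooth $\mathcal W$-invariant function $v$ that equals the squared distance to the orbit $\mathcal W\phi^*$ near that orbit and is
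positive elsewhere. It can be approximated in the $C^2$ norm by invariant trigonometric polynomials. These are polynomials in
$\tr U^w=1+2\sum_i\cos w\phi_i$. Hence we can approximate $v$ by a finite sum $\sum_{\mathcal R}v_{\mathcal R}\tr_{\mathcal R}U$ over tensor
representations, with rational $v_{\mathcal R}$.

A complex bulk scalar of mass $M$ in $\mathcal R$, whose two intrinsic parities have the product $\eta$, contributes \cite{massive}
\begin{equation}
-c_0\sum_{w\ge1}\frac{\eta^w}{w^5}\left(1+wu+\frac{w^2u^2}3\right)e^{-wu}\,\tr_{\mathcal R}U^w,\qquad u=2\pi RM,\quad c_0>0,
\end{equation}
up to a constant. After a positive rescaling, this tends to $-\eta\,\tr_{\mathcal R}U$ in $C^2$ as $u\to\infty$. Introduce
$\lambda|v_{\mathcal R}|$ scalars in each $\mathcal R$, with $\eta=-\mathrm{sgn}\,v_{\mathcal R}$. Take first $u$ and then $\lambda$ large.
The gauge and fermion loops give fixed $C^2$ functions, since their winding sums fall as $w^{-5}$. The rescaled total potential is
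therefore as close to $v$ in $C^2$ as we wish.

Its global minima then form one $\mathcal W$-orbit, with a unique point near $\phi^*$. By uniqueness, this point is fixed by sign changes of the
first four phases, which thus remain exactly $0,0,\pi,\pi$. The other phases remain generic. So the global minimum has the symmetry and
the spectrum found above. This argument proves existence only; it does not give an economical scalar sector.

\section{No-go theorems and uniqueness}

\subsection{Georgi--Glashow hypercharge}

Assume that $V=({\bf3},{\bf1})_{-2}+({\bf1},{\bf2})_3+(N-5)({\bf1},{\bf1})_0$. Let the BCs preserve $G_{\rm SM}$ and break the $SU(5)$ that acts on
$C\oplus W$. They need not commute, and the breaking need not be direct. We may take $w_1=-1$.

Put $u_\alpha=\epsilon_\alpha K^\alpha_j$ and $v_\alpha=\epsilon_\alpha(K^\alpha_{j-1}+K^\alpha_{j+1})$. From (\ref{mult}),
\[
2n_{\bar u}=u_0+u_1,\quad 2n_q=w_0u_0-u_1,\quad 2(n_{\bar u}+n_{\bar d})=v_0+v_1,\quad 2(n_q+n_l)=w_0v_0-v_1 .
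\]
Suppose that all four flavor numbers equal $n_f\ne0$. Then $w_0=1$, $u_1=v_1=0$ and $v_0=2u_0\ne0$. In particular $0\le j\le n$.

For $K^1$, the recurrence (\ref{rec}) at $l=j$ gives $(n-2j)K^1_{j-1}=0$. If $K^1_{j-1}=K^1_j=0$, running the recurrence downward gives
$K^1_0=0$, which is false. Hence $n=2j$. For $K^0$, the recurrence now reads $(j+1)v_0=d_0u_0$. It gives $d_0=n+2$, in conflict with
$|d_0|\le n$.

\statement{Theorem 1}{With the Georgi--Glashow embedding of $G_{\rm SM}$, no $[N,k]$ gives a non-zero number of families under BCs that
break $SU(5)$.}

\subsection{Commuting parities}

We first solve $A(j)=3$, $B(j)=6$. Put $s'=s+1$. Both functions are invariant under
\[
(j,e)\to(r+s'-j,\ e+r),
\]
which sends $l$ to $r-l$ and corresponds to charge conjugation.

Suppose that $A(j)$ has more than one non-zero term. Then each non-zero term has a non-zero neighbor at $l+2$ or $l-2$, so it cannot contain
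the factor $\binom21$ and cannot equal 2. We would need three terms equal to 1. This is impossible, because such a term has $l=0$ or $l=r$.
Hence there is a single term, $\binom rl\binom{s'}{j-l}=3$. Up to charge conjugation, there are four cases:
\begin{itemize}
\item $r=3$ and $j=l=1$. Then $B=4+\binom{s'}2\ne6$.
\item $r=3$ and $j=l=2$. The term with $l=0$ must vanish, so $s'=1$ and $B=4$.
\item $s'=3$, $l=0$ and $j=2$. The term with $l=2$ must vanish, so $r\le1$ and $B=4r\ne6$.
\item $s'=3$, $l=0$ and $j=1$. Then $B=3r$, so $r=2$.
\end{itemize}

\statement{Lemma 2}{If $A(j)=3$ and $B(j)=6$, then $r=s=2$, $e=0$ and, up to charge conjugation, $j=1$.}

For $m=0$, Eq.~(\ref{AB}) and Lemma 2 leave only $[9,3]$ with the BCs (\ref{BC}). By Table~\ref{T1}, it has two colorless doublets,
which violates (\ref{nec}). Type II has already been excluded.

\statement{Theorem 2}{If $P_0$ and $P_1$ commute, no direct breaking of $SU(N)$ or $U(N)$ gives three families from $[N,k]$, whatever the
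hypercharge.}

The word ``direct'' cannot be omitted. Put $m=1$ and $\theta_1=0$ in (\ref{BC}). The parities are then diagonal, and the non-Abelian unbroken
subgroup of $SU(11)$ is $SU(4)\times SU(2)_L\times SU(2)_R\times SU(3)$. The rule (\ref{par}) gives the zero modes
\begin{gather*}
({\bf4},{\bf2},{\bf1},{\bf3})_L+({\bf4},{\bf1},{\bf2},{\bf3})_R+({\bf6},{\bf2},{\bf1},{\bf1})_R+({\bf6},{\bf1},{\bf2},{\bf1})_L\\
+({\bf1},{\bf2},{\bf1},\bar{\bf3}+{\bf1})_R+({\bf1},{\bf1},{\bf2},\bar{\bf3}+{\bf1})_L .
\end{gather*}
With the Pati--Salam hypercharge, the first two terms are three families and the rest is vector-like under $G_{\rm SM}$.

\subsection{The hypercharge for $r=2$ and $e=0$}

Consider type I with $r=2$ and $e=0$. Let $6Y$ take the values $a$ on $C$, $b$ on $W$, $\rho\pm\delta$ on $W'$, $\sigma_1,\dots,\sigma_s$ on $S$ and
$c_i$ on $X_i$. Put
\[
\Phi(t)=\prod_{i=1}^s(1+tx^{\sigma_i})\prod_{i=1}^m(1-t^2x^{2c_i}).
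\]
Then (\ref{index}) reads
\begin{equation}
I=\epsilon_0[t^{k-1}]\,{\det}_C(1-tg)\,\Phi(t)\left\{x^\rho(x^\delta+x^{-\delta})(1+t^2x^{2b})-\chi_2x^b(1+t^2x^{2\rho})\right\}.
\end{equation}

The $SU(3)_C^2U(1)_Y$ anomaly is found by adding the coefficients of $\chi_3$ and $\bar\chi_3$, setting $\chi_2=2$ and differentiating at $x=1$.
The expression in braces vanishes at this point, and its derivative is $2(\rho-b)(1-t^2)$. The anomaly is thus proportional to
$(\rho-b)\kappa$, where
\[
\kappa=[t^{k-2}](1-t)(1+t)^s(1-t^2)^{m+1}.
\]
We shall need $(k,s,m)=(3,2,m)$, $(4,2,1)$, $(4,0,4)$ and $(5,0,4)$, for which $\kappa=1,-3,-5$ and $5$. Since (\ref{def}) is anomaly free,
$\rho=b$ in all these cases.

With $H(t)=(1+t^2x^{2b})\Phi(t)$, we then have
\begin{gather*}
I=\epsilon_0(\chi_2-x^\delta-x^{-\delta})\left(\chi_3x^{a+b}H_{k-2}-\bar\chi_3x^{2a+b}H_{k-3}+\ell\right),\\
\ell=x^{3a+b}H_{k-4}-x^bH_{k-1}.
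\end{gather*}
Comparison with (\ref{char}) for $n_f=3$ gives $\delta=\pm3$ and
\begin{align}
x^{a+b}H_{k-2}+x^{-2a-b}\bar H_{k-3}&=3\epsilon_0x, \label{Qc}\\
\ell-\bar\ell&=3\epsilon_0(x^{-3}-x^3). \label{Lc}
\end{align}

For $k=3$ and $s=2$, Eq.~(\ref{Qc}) says that $\epsilon_0=1$, $a+b+\sigma_1=a+b+\sigma_2=1$ and $2a+b=-1$. Therefore \emph{the form (\ref{Y}) of the
hypercharge is forced}. Equation (\ref{Lc}) says that the list $3,3b,z_1,\dots,z_m$ consists of three 3's and a remainder that is symmetric
under $z\to-z$.

\subsection{Exact spectra}

Suppose that a direct breaking gives an exact spectrum with three families. It is of type I with $r\ge1$. Since $Z$ contains no
$({\bf3},{\bf1})$, all $h\in\{0,\dots,m\}$ with $B(j-2h)\ne0$ have the same parity.

The non-zero coefficients of $(1+t)^{s+1}\sum_{l\not\equiv e}\binom rlt^l$ occupy a run of at least two consecutive degrees. Hence the support of
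$B$ is a run of at least four consecutive integers. The contributing values of $h$ are thus consecutive, and so there is only one.
It equals $0$ or $m$, because such a run cannot contain $j-2h$ and miss both of $j-2h\pm2$.

The support of $A$ lies in that of $B$: replacing $l$ by $l+1$ or $l-1$ turns a non-zero term of $A$ into one of $B$.
Equation (\ref{AB}) now gives $A(j-2h)=3$ and $B(j-2h)=6$. By Lemma 2, $r=s=2$ and $e=0$. Charge conjugation sends $h$ to $m-h$, and it allows us
to assume $j-2h=1$. Since $B(3)\ne0$, a positive $h$ would make $h-1$ contribute as well. Hence $h=0$ and $k=3$.

Table~\ref{T1} now displays $m+2$ colorless doublets. Exactness gives $m\le1$, and Theorem 2 gives $m=1$. By Section 4.3, $Y$ has the form
(\ref{Y}) with $3b=z_1=3$.

\statement{Theorem 3}{For all $N$ and $k$, the only direct breaking with an exact three-family spectrum is the $U(11)$ model of Section 3.3,
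with an arbitrary angle $\theta_1$. In particular, none exists for $SU(N)$.}

\subsection{The smallest $SU(N)$}

Consider a direct breaking of $SU(N)$, $N\le15$, with three families. It is of type I, and we may take $k\le N/2$.
For $k\le2$, Eq.~(\ref{QT}) gives $|n_Q|\le1$.

Let $k=3$ and $e=1$. Then (\ref{AB}) and (\ref{nec}) give $r=3$ and $m=\binom{s+1}2-2$. The number of colorless doublets is $3s$ modulo 2,
so $s$ is odd. Hence $s\ge3$, $m\ge4$ and $N\ge19$.

Let $k=3$ and $e=0$. Then $n_Q=\epsilon_0(s+1)$ and $n_T=\epsilon_0r(s+1)$, so $r=s=2$. The last condition of (\ref{nec}) leaves $m=1$ or $3$.
We apply Section 4.3. For $m=1$ we obtain (\ref{Y11}), which is not traceless. For $m=3$ we have $\sum_iz_i=6-3b$, and the trace (\ref{trace}) is
$\frac32(b-3)$. Thus $b=3$, and the $z_i$ are $3,3,-9$. This is the model of Section 3.2.

\begin{table}[t]
\centering
\caption{The pairs $(K_j,\,K_{j-1}+K_{j+1})$ for $n=N-4$, $j=k-2$ and $d\ge0$}\label{T2}
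\medskip\small
\begin{tabular}{c|cccccc}\hline
$[N,k]$ & $d=n$ & $n-2$ & $n-4$ & $n-6$ & $n-8$ & $n-10$\\ \hline
$[8,4]$ & $(6,8)$ & $(0,0)$ & $(-2,0)$ &&&\\
$[9,4]$ & $(10,15)$ & $(2,1)$ & $(-2,-1)$ &&&\\ \hline
$[10,4]$ & $(15,26)$ & $(5,4)$ & $(-1,-2)$ & $(-3,0)$ &&\\
$[10,5]$ & $(20,30)$ & $(0,0)$ & $(-4,-2)$ & $(0,0)$ &&\\ \hline
$[11,4]$ & $(21,42)$ & $\mathbf{(9,10)}$ & $(1,-2)$ & $\mathbf{(-3,-2)}$ &&\\
$[11,5]$ & $(35,56)$ & $(5,4)$ & $(-5,-4)$ & $(-3,0)$ &&\\ \hline
$[12,4]$ & $(28,64)$ & $(14,20)$ & $(4,0)$ & $(-2,-4)$ & $(-4,0)$ &\\
$[12,5]$ & $(56,98)$ & $(14,14)$ & $(-4,-6)$ & $(-6,-2)$ & $(0,2)$ &\\
$[12,6]$ & $(70,112)$ & $(0,0)$ & $(-10,-8)$ & $(0,0)$ & $(6,0)$ &\\ \hline
$[13,4]$ & $(36,93)$ & $(20,35)$ & $(8,5)$ & $(0,-5)$ & $(-4,-3)$ &\\
$[13,5]$ & $(84,162)$ & $(28,34)$ & $(0,-6)$ & $(-8,-6)$ & $(-4,2)$ &\\
$[13,6]$ & $(126,210)$ & $(14,14)$ & $(-14,-14)$ & $(-6,-2)$ & $(6,2)$ &\\ \hline
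$[14,4]$ & $(45,130)$ & $(27,56)$ & $(13,14)$ & $(3,-4)$ & $(-3,-6)$ & $(-5,0)$\\
$[14,5]$ & $(120,255)$ & $(48,69)$ & $(8,-1)$ & $(-8,-11)$ & $(-8,-1)$ & $(0,5)$\\
$[14,6]$ & $(210,372)$ & $(42,48)$ & $(-14,-20)$ & $(-14,-8)$ & $(2,4)$ & $(10,0)$\\
$[14,7]$ & $(252,420)$ & $(0,0)$ & $(-28,-28)$ & $(0,0)$ & $(12,4)$ & $(0,0)$\\ \hline
$[15,4]$ & $(55,176)$ & $(35,84)$ & $(19,28)$ & $(7,0)$ & $\mathbf{(-1,-8)}$ & $\mathbf{(-5,-4)}$\\
$[15,5]$ & $(165,385)$ & $(75,125)$ & $(21,13)$ & $(-5,-15)$ & $\mathbf{(-11,-7)}$ & $\mathbf{(-5,5)}$\\
$[15,6]$ & $(330,627)$ & $(90,117)$ & $(-6,-21)$ & $(-22,-19)$ & $(-6,3)$ & $(10,5)$\\
$[15,7]$ & $(462,792)$ & $(42,48)$ & $(-42,-48)$ & $(-14,-8)$ & $(14,8)$ & $(10,0)$\\ \hline
\end{tabular}
\end{table}

Finally, let $k\ge4$. Table~\ref{T2} lists the quantities in (\ref{QT}), obtained by expanding (\ref{kraw}). The values for negative $d$ follow from
$K_l\to(-1)^lK_l$. By (\ref{dd}), $d_0>|d_1|$. We therefore need two different entries of one row whose first members have sum or
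difference $\pm6$ and whose second members have sum or difference $\pm12$. Only the three pairs of entries in boldface qualify.

The signs in (\ref{QT}) then give $(d_0,d_1;\epsilon_0,\epsilon_1)=(5,1;+,-)$ for $[11,4]$ and $(3,-1;-,+)$ for $[15,4]$ and $[15,5]$.
All three have $r=2$ and $e=0$, so Section 4.3 applies.

\medskip\noindent
\emph{The case $[11,4]$, with $s=2$ and $m=1$.} Writing $c=c_1$, we have
\[
H_1=x^{\sigma_1}+x^{\sigma_2},\qquad H_2=x^{2b}-x^{2c}+x^{\sigma_1+\sigma_2},\qquad H_3=H_1(x^{2b}-x^{2c}).
\]
The derivatives of (\ref{Qc}) and (\ref{Lc}) at $x=1$ give $-3a+b-2c=3$ and $3a-3b+4c=-9$. Hence $c=b-3$ and $3a+b=3$, so that
\[
\ell=x^3-\sum_{i=1}^2\left(x^{3b+\sigma_i}-x^{3b+\sigma_i-6}\right).
\]
The coefficient of $x^{-3}$ in $\ell-\bar\ell$ reaches 3 only if $3b+\sigma_1=3b+\sigma_2=3$. The left side of (\ref{Qc}) is then
$x^{a+3b}+x^{a+3b-6}+x^{a+b+2\sigma_1}$, which cannot equal $3x$.

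\medskip\noindent
\emph{The case $[15,4]$, with $s=0$ and $m=4$.} Here $H$ is even in $t$, so $\ell=x^{3a+b}$. This contradicts (\ref{Lc}).

\medskip\noindent
\emph{The case $[15,5]$, with $s=0$ and $m=4$.} Equation (\ref{Qc}) reads $\sum_ix^{2c_i}=x^{2b}+3x^{-1-2a-b}$. So one $c_i$ equals $b$, and the other three
equal $c=-(1+2a+b)/2$. Then $H=(1-t^4x^{4b})(1-t^2x^{2c})^3$ and $\ell=x^{5b}-3x^{b+4c}$. Reducing the coefficients of (\ref{Lc}) modulo 3 gives $b=0$.
It follows that $c=-3/4$ and $a=1/4$. But then $\tr\,6Y=3a+6b+6c=-15/4\ne0$.

\statement{Theorem 4}{For $SU(N)$ with $N\le15$, the only direct breaking with three families from $[N,k]$ is the $[15,3]$ model of
Section 3.2, up to the values of the angles.}

Theorems 1--4 answer the third question.

\section{Conclusions and discussion}

One extra dimension and one bulk fermion suffice for three SM families with direct breaking. The earlier search \cite{KKO,K08} used commuting
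parities and the Georgi--Glashow hypercharge, and either assumption alone excludes a solution. When both are dropped, the smallest
special unitary group that works is $SU(15)$. If no extra charged zero mode is tolerated, the gauge group, the rank of the tensor and the hypercharge
are all fixed: they are $U(11)$, $k=3$ and (\ref{Y11}). The statements about zero modes apply equally to a bulk hypermultiplet.

These results concern the zero-mode spectrum, as do those of Refs.~\cite{KKO,K08,GKM6}. They do not yet constitute a realistic model.
The hypercharge contains the diagonal generator of $SU(2)_R$, and the unbroken group must still be reduced to $G_{\rm SM}$.
The zero modes are free of $G_{\rm SM}$ anomalies. However, the anomalies of the extra $U(1)$ factors and those localized at the fixed points must be cancelled by
brane fields or counterterms, as is also assumed in Ref.~\cite{K08}, and we have not constructed that sector. Without brane kinetic terms,
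(\ref{Y15}) gives $\sin^2\theta_W=3/23$ at the compactification scale, whereas the Pati--Salam variant in Section 4.2 gives $3/8$.

Our classification covers antisymmetric tensors and BCs given by parity matrices. Other representations, outer automorphisms and the full list of
non-exact solutions with $N>15$ remain to be studied, as do the Yukawa couplings. For the last of these, it may be useful that the quark families in
Table~\ref{T1} form a doublet and a singlet of $SU(2)_F$.

\appendix
\section{Proof of Lemma 1}

Suppose that $\{K_{i-1},K_{i+1}\}=\pm\{3,-9\}$. Using $t\to-t$ and $t^nK(1/t)=\pm K(t)$, we may assume $d\ge0$ and $i\le n/2$.
Since $K_0=1$, we have $i\ge2$. Write $K=(1+t)^d(1-t^2)^\mu$, with $n=d+2\mu$.

\medskip\noindent
\emph{Small $d$.} For $d\le1$, the non-zero coefficients are $\pm\binom\mu l$. The value 3 requires $\mu=3$, and then 9 does not occur.
For $d=2$, the coefficients of odd degree are even. The non-zero coefficients of even degree are
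$\pm[\binom\mu l-\binom\mu{l-1}]$. Up to sign, these are dimensions of irreducible representations of the symmetric group $S_\mu$.
For $\mu\le4$, no such dimension exceeds 3. For $\mu\ge5$, none equals 3, since the smallest dimension above 1 is $\mu-1$.
From now on, $d\ge3$.

\medskip\noindent
\emph{The case $i=2$.} Here $K_1=d$ and $K_3=\binom d3-\mu d$. We would need $1-3\mu=-9$ or $84-9\mu=-3$. Neither has an integer solution.

\medskip\noindent
\emph{The case $i=3$.} Eliminating $n=d^2-2K_2$ from (\ref{rec}) gives
\[
\frac{d^2(d^2-1)}{12}=\frac{K_2(K_2+1)}2-K_4 .
\]
The right side would be $15$, $-6$, $48$ or $33$. The left side takes the increasing values $6,20,50,\dots$.

\medskip\noindent
\emph{A bound.} Put $G_l=lK_l^2-(l+1)K_{l-1}K_{l+1}$. From (\ref{rec}), we find $G_1=n$ and
$G_{l+1}=(n-l)K_l^2-(n-l+1)K_{l-1}K_{l+1}$. Therefore
\[
(l+1)G_{l+1}=(n-l+1)G_l+(n-2l)K_l^2 .
\]
The last term is non-negative for $l<i$, so $G_i\ge\frac ni\binom n{i-1}$. On the other hand, $G_i=iK_i^2+27(i+1)$, and (\ref{rec}) gives
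$d|K_i|\le9(n-i+1)-3(i+1)$. Hence
\begin{equation}
\frac ni\binom n{i-1}\le\frac{9i}{d^2}(3n-4i+2)^2+27(i+1). \label{bound}
\end{equation}
We show that this fails for $i\ge4$. We also use $K_l\equiv\binom nl\pmod2$ and Lucas' theorem.

\medskip\noindent
\emph{The case $i=4$.} Since $K_3$ and $K_5$ are odd, $n\equiv7\pmod8$. So $n\ge15$ and $d$ is odd. From $6K_3=d[(d-1)(d-2)-6\mu]$, we see that $d$ divides 54.
The value $d=3$ gives $K_3\equiv1\pmod3$, so $d\ge9$. The left side of (\ref{bound}) then exceeds $7n^2$, while the right side is below
$4n^2+135$.

\medskip\noindent
\emph{The case $i\ge5$.} Let $\Lambda(n,i)$ be the left side of (\ref{bound}), and let $\Gamma(n,i)$ be its right side at $d=3$. Then
\begin{equation}
\frac{\Lambda(n+1,i)}{\Lambda(n,i)}=\frac{(n+1)^2}{n(n-i+2)}\ge\Big(1+\frac1n\Big)^i,\qquad
\frac{\Gamma(n+1,i)}{\Gamma(n,i)}\le\Big(1+\frac3{3n-4i+2}\Big)^2. \label{ratio}
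\end{equation}

For $i=5$, the coefficient $K_6$ is odd, so $n\equiv6,7\pmod8$ and $n\ge14$. If $n=14$, then $d\ge4$. The right side of (\ref{bound}) is then at most $1782$, while
$\Lambda>2800$. If $n=15$, then $\Lambda=4095>3807=\Gamma$. For $n\ge15$, the second ratio in (\ref{ratio}) is at most $(1+2/n)^2\le(1+1/n)^4$,
so $\Lambda>\Gamma$ persists.

For $i\ge6$, start at $n=2i$, where $\Lambda=2\binom{2i}{i-1}$ and $\Gamma=4i(i+1)^2+27(i+1)$. At $i=6$ these are $1584$ and $1365$. Under $i\to i+1$,
the first grows by a factor above 3 and the second by a factor below 2. Hence $\Lambda>\Gamma$ at $n=2i$. For $n\ge2i$, the second ratio in (\ref{ratio}) is at
most $(1+3/n)^2\le(1+1/n)^6$. So $\Lambda>\Gamma$ for all $n\ge2i$, and the proof is complete.

\end{document}
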